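\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bd{{\boldsymbol d}}
\def\Pd{{\mathbb P}^{\boldsymbol d}}
\def\fm{{\mathfrak m}}
\def\ka{{\mathcal A}}
\def\kc{{\mathcal C}}
\def\ko{{\mathcal O}}
\def\kz{{\mathcal Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\GL}{GL}

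\title{Higher Nash discriminants and games with infinitely many equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17, 14C05, 14N10, 91A06}

\begin{document}

\begin{abstract}
The Nash discriminant variety of a game format $\bd=(d_1,\dots,d_n)$ consists of the games whose Nash equilibrium scheme is nonreduced or infinite. For balanced formats with $n\ge3$, its components and their degrees were found in [Neuhaus--Portakal--Sodomaco--Tung 2026]. It is the first term of a chain $\Delta_1(\bd)\supseteq\Delta_2(\bd)\supseteq\cdots$, in which $\Delta_k(\bd)$ records equilibria of Morin type $A_k$ and their degenerations.

We extend that result along the chain. Let $b=\sum_{i<n}(d_i-1)-(d_n-1)$. For $k\le b$ we prove that $\Delta_k(\bd)$ is irreducible of codimension $k$, and for $k=b+1$ and $\bd\ne(2,2,2)$ we list its components. We compute all of their degrees. The strictly balanced and on-boundary theorems of Neuhaus et al.\ are the case $k=1$ of these two statements. We also prove that the games with infinitely many totally mixed Nash equilibria have codimension exactly $b+2$, over both $\bC$ and $\mathbb R$.
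\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an $n$-player game in normal form of format $\bd=(d_1,\dots,d_n)$, with $n\ge3$ and $2\le d_1\le\dots\le d_n$. Its totally mixed Nash equilibria are the positive real points of the \emph{Nash equilibrium scheme}, which is cut out in $\Pd=\prod_i\bP^{d_i-1}$ by a square multilinear system. We call
\[
b\coloneqq\sum_{i=1}^{n-1}(d_i-1)-(d_n-1)
\]
the \emph{slack} of the format. The format is \emph{balanced} if $b\ge0$, \emph{strictly balanced} if $b\ge1$, and \emph{on-boundary} if $b=0$. A general game of balanced format has a nonempty, finite and reduced equilibrium scheme \cite{MM97,APS}. The remaining games form the \emph{Nash discriminant variety} $\Delta(\bd)$ of Abo, Portakal and Sodomaco \cite{APS}.

Neuhaus, Portakal, Sodomaco and Tung \cite{NPST} recently determined this variety. It is an irreducible hypersurface if $b\ge1$, and it is the union of a hypersurface and a variety of codimension two if $b=0$. They give the degrees of all components, building on \cite{APS} and on Pokidkin's description of discriminants of sparse square systems \cite{Pok}.

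The variety $\Delta(\bd)$ does not distinguish a double equilibrium from one of higher multiplicity or from a curve of equilibria. To separate these, let $\Delta_k(\bd)$ be the set of games whose equilibrium scheme contains $\operatorname{Spec}\bC[t]/(t^{k+1})$ or a limit of such schemes (Definition~\ref{def:higher}). Then $\Delta_1(\bd)=\Delta(\bd)$. Let $\Delta_\infty(\bd)$ be the set of games whose equilibrium scheme has positive dimension. We show that the two cases in \cite{NPST} are the cases $k\le b$ and $k=b+1$ of a pattern that holds for all $k$ in this range.

Put $\hat z_i=\sum_{l\ne i}z_l$ and $\hat z_{ij}=\sum_{l\ne i,j}z_l$. Let $\Tp_k$ be the Thom polynomial of the Morin singularity $A_k$ (Theorem~\ref{thm:thom}), so that
\[
\Tp_1=c_1,\qquad \Tp_2=c_1^2+c_2,\qquad \Tp_3=c_1^3+3c_1c_2+2c_3 .
\]
Define $D_k(\bd)$ to be the coefficient of $\prod_iz_i^{d_i-1}$ in
\begin{equation}\label{eq:Dk}
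\Tp_k(c_1,\dots,c_k)\prod_{i=1}^n(1+\hat z_i)^{d_i-1},\quad\text{where}\quad
\sum_{s\ge0}c_su^s=\prod_{i=1}^n\frac{(1+u(1+\hat z_i))^{d_i-1}}{(1+uz_i)^{d_i}} .
\end{equation}

\begin{theorem*}[Orders up to the slack, Corollary~\ref{cor:below}]
For $1\le k\le b$, the variety $\Delta_k(\bd)$ is irreducible of codimension $k$ and degree $D_k(\bd)$. The equilibrium scheme of its general member consists of one copy of $\operatorname{Spec}\bC[t]/(t^{k+1})$ and reduced points.
\end{theorem*}

Let $\Lambda_j$ be the set of games whose equilibrium scheme contains a line along which only the strategy of player $j$ varies. For $\bd=(2,d,d)$ there is also a variety $\Gamma$ of games with a conic of equilibria (Definition~\ref{def:lines}).

\begin{theorem*}[The threshold order, Corollary~\ref{cor:threshold}]
Let $\bd\ne(2,2,2)$ be balanced. The irreducible components of $\Delta_{b+1}(\bd)$ are the following.
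\begin{enumerate}
\item One component of codimension $b+1$ and degree $D_{b+1}(\bd)$.
\item For each $j$ with $d_j=d_n$, the variety $\Lambda_j$. It has codimension $b+2$, and its degree is the coefficient of $\prod_{l\ne j}z_l^{d_l-1}$ in
\begin{equation}\label{eq:Lambda}
(a_{b+1}^2-a_ba_{b+2})(1+\hat z_j)^{d_j-1},\quad\text{where}\quad\sum_{s\ge0}a_su^s=\prod_{i\ne j}(1+u(1+\hat z_{ij}))^{d_i-1}.
\end{equation}
\item If $\bd=(2,d,d)$, the variety $\Gamma$, of codimension $b+2=3$ and degree $4\binom d2^2$.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[Infinitely many equilibria, Corollaries~\ref{cor:infinite} and~\ref{cor:real}]
For every balanced format, $\Delta_\infty(\bd)$ has codimension exactly $b+2$. The same is true of the set of real games with infinitely many totally mixed Nash equilibria. If $\bd\neq(2,2,2)$, the components of $\Delta_\infty(\bd)$ of codimension $b+2$ are those in \textup{(2)} and \textup{(3)} above.
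\end{theorem*}

For $k=1$ we have $c_1=C+\sum_i(C-2d_i+1)z_i$ with $C=\sum_i(d_i-1)$, so \eqref{eq:Dk} is the degree formula of \cite{NPST}. For $b=0$, item (2) is their component of codimension two. Our proofs use neither \cite{NPST} nor \cite{Pok}. We do not determine the smaller components of $\Delta_\infty(\bd)$, nor the components of $\Delta_k(\bd)$ for $k\ge b+2$.

Several earlier results are close to ours. The format $(2,2,2)$ is treated in detail in \cite{APS}, where lines, conics and cubics of equilibria are found. The multidegree of the hypersurface $\Delta(\bd)$ is studied in \cite{PSS,NPST}. Datta \cite{Dat} proved that equilibrium sets can be arbitrary real varieties when the format is allowed to grow, and Hu \cite{Hu} studies local deformations of particular multiple equilibria in binary games. For sparse square systems, double roots are studied in \cite{Est,Pok}. Nikitin \cite{Nik} asks when the loci of roots of higher multiplicity have the expected codimension, and constructs such loci when all but one of the supports are equal and full-dimensional. This excludes the supports that arise from games. For hypersurfaces in one projective space, Tseng \cite{Tse} showed in a large range of degrees that lines give the largest family of improper intersections. Our third theorem is a multilinear analogue.

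Thom polynomials and their description by test curves are classical tools, which we take from \cite{BS12,FR12,Rim}. They count correctly only if the degeneracy locus has the expected dimension. This is not automatic here, because the equations of a player do not involve that player's own strategy, and it fails for $k\ge b+2$. The new ingredient is the dimension estimate of Section~\ref{subsec:dependent}, which establishes the expected dimension for all $k\le b+1$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} treats the component of codimension $k$, Section~\ref{sec:lines} treats $\Lambda_j$ and $\Gamma$, and Section~\ref{sec:components} assembles the results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$ and $\bd$ is balanced. We write
\[
r_i=d_i-1,\qquad r(I)=\sum_{i\in I}r_i,\qquad C=r([n]),\qquad b_i=C-2r_i,\qquad I_{\max}=\{j\mid d_j=d_n\}.
\]
Then $b=\min_ib_i$, and the minimum is attained exactly on $I_{\max}$. For $i\ne j$ we put
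\begin{equation}\label{eq:eij}
e_{ij}\coloneqq C-r_i-r_j=\tfrac12(b_i+b_j)\ \ge\ \max(b,1).
\end{equation}

Player $i$ contributes $r_i$ indifference equations. Each is linear on every factor of $\Pd$ except the $i$-th, on which it does not depend. Together the equations form a section $f$ of the rank $C$ bundle
\[
E=\bigoplus_{i=1}^n\ko_{\Pd}(\boldsymbol 1_i)^{\oplus r_i},
\]
where $\boldsymbol 1_i$ has a zero in position $i$ and ones elsewhere. The equilibrium scheme is the zero scheme $Z_f$. The map from payoff tensors to $H\coloneqq H^0(\Pd,E)$ is linear and surjective \cite[Section~2]{APS}. We may therefore compute components, codimensions and degrees in $H$, and we refer to elements of $H$ as games. The degree of a cone in $H$ is that of its projectivization.

A scheme isomorphic to $\operatorname{Spec}\bC[t]/(t^{k+1})$ is \emph{curvilinear}. For $p\in\Pd$, let $\kc_k(p)$ be the closure in the Hilbert scheme of the set of curvilinear subschemes of length $k+1$ supported at $p$. It is an irreducible projective variety of dimension $k(C-1)$. Following Iarrobino \cite{Iar}, we call its members \emph{alignable}.

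\begin{definition}\label{def:higher}
Let $\kz=\{(f,p)\in H\times\Pd\mid f(p)=0\}$, with projection $\pi\colon\kz\to H$. For $k\ge1$, set
\[
\Sigma_k\coloneqq\{(f,p)\in\kz\mid Q\subseteq Z_f\text{ for some }Q\in\kc_k(p)\}.
\]
The \emph{$k$-th Nash discriminant variety} is $\Delta_k(\bd)\coloneqq\pi(\Sigma_k)$.
\end{definition}

Both sets are closed, because $\kc_k(p)$ and $\Pd$ are projective. A point lies in $\Sigma_1$ exactly when $Z_f$ has a nonzero tangent vector there, so $\Delta_1(\bd)=\Delta(\bd)$. If $Z_f$ contains a curve, then $\Sigma_k$ contains the smooth points of that curve, and hence all of its points. Thus $\Delta_\infty(\bd)\subseteq\Delta_k(\bd)$ for every $k$.

\begin{definition}\label{def:lines}
A \emph{$j$-line} is a line in the $j$-th factor of $\Pd$ times a point in each other factor. Let $L_j\subseteq\kz$ be the set of pairs $(f,p)$ such that $Z_f$ contains a $j$-line through $p$.

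For $\bd=(2,d,d)$, let $K\subseteq\kz$ be the set of pairs $(f,p)$ such that the equations of players $2$ and $3$ vanish on $\{p_1\}\times\ell_2\times\ell_3$, for some lines $\ell_2\ni p_2$ and $\ell_3\ni p_3$. For all other formats, $K=\emptyset$. We put $\Lambda_j\coloneqq\pi(L_j)$ and $\Gamma\coloneqq\pi(K)$.
\end{definition}

If $(f,p)\in K$, the single equation of player $1$ cuts out at least a curve of bidegree $(1,1)$ on $\ell_2\times\ell_3$, passing through $p$. So $p$ is not isolated in $Z_f$ whenever $(f,p)$ lies in $L_j$ or $K$. The formats $(2,d,d)$ have $b=1$.

The variety $\kz$ is a vector bundle over $\Pd$, homogeneous under $\prod_i\GL_{d_i}$, and $\dim\kz=\dim H$. All subsets of $\kz$ that we consider are invariant under this group. So their irreducibility and codimension can be read off in one fiber $H_p=\{f\mid f(p)=0\}$, and we use the same letter for such a subset and for its fiber.

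In $H_p$, each of the $\infty^{r_j-1}$ $j$-lines through $p$ imposes $C-r_j$ linear conditions. Each of the $\infty^{2(d-2)}$ pairs $(\ell_2,\ell_3)$ imposes $2(d-1)$ linear conditions. Hence $L_j$ and $K$ (when nonempty) are closed and irreducible, and
\begin{equation}\label{eq:LK}
\codim_{\kz}L_j\ge b_j+1,\qquad\codim_{\kz}K\ge2=b+1 .
\end{equation}

We use affine coordinates $x_{l,a}$, for $l\in[n]$ and $a\in[r_l]$, centered at $p$. The coordinates with first index $l$ form \emph{block $l$}. An \emph{$i$-monomial} is a nonempty product of coordinates from distinct blocks, none of them from block $i$. For $f\in H_p$, each equation of player $i$ is an arbitrary linear combination of $i$-monomials.

\section{The main component and its degree}\label{sec:main}

\subsection{Roadmap for the degree calculation}

Let $\fm_p$ be the maximal ideal at $p$, and let $\mathcal J_k=(\fm_p/\fm_p^{k+1})^{C}$ be the space of $k$-jets of square systems vanishing at $p$. The \emph{contact group} acts on $\mathcal J_k$ by coordinate changes and by invertible matrices of functions. It is an extension of $\GL_C\times\GL_C$ by a unipotent group. We use the following standard facts.

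\begin{theorem}[Thom polynomials; see \cite{BS12,FR12}]\label{thm:thom}
The jets in $\mathcal J_k$ with local algebra $\bC[t]/(t^{k+1})$ form one orbit of the contact group. Its closure $\Theta_k$ is irreducible of codimension $k$. The equivariant class of $\Theta_k$ is $\Tp_k(c_1,\dots,c_k)$, where
\[
1+c_1+c_2+\cdots=c(\mathrm{target})/c(\mathrm{source})
\]
and $\Tp_k$ is a weighted homogeneous polynomial of degree $k$ that does not depend on $C$.
\end{theorem}

The polynomials $\Tp_k$ are computed for $k\le8$ in \cite{Rim}. Residue formulas for general $k$ are given in \cite{BS12,Ber}.

\begin{lemma}\label{lem:theta}
The set $\Sigma_k\subseteq H_p$ is the preimage of $\Theta_k$ under the jet map $H_p\to\mathcal J_k$. In particular, every component of $\Sigma_k$ has codimension at most $k$.
\end{lemma}
\begin{proof}
The jets that vanish on some $Q\in\kc_k(p)$ form the image of a vector bundle over the irreducible projective variety $\kc_k(p)$. This image is closed and irreducible, and it contains the orbit in Theorem~\ref{thm:thom}. A general jet vanishing on a curvilinear $Q$ generates the ideal of $Q$ modulo $\fm_p^{k+1}$, so the orbit is dense in the image. Hence the image is $\Theta_k$. The last claim follows because $\mathcal J_k$ is smooth.
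\end{proof}

To obtain a degree from $\Tp_k$ we need three more facts. We must identify the components of $\Sigma_k$ (Sections~\ref{subsec:dependent} and~\ref{subsec:sigma}). We must show that $\pi$ is birational on the one component that it does not contract (Section~\ref{subsec:general}). Finally, that component must occur with multiplicity one (Section~\ref{subsec:degree}).

\subsection{Alignable schemes that impose dependent conditions}\label{subsec:dependent}

Let $Q\in\kc_m(p)$. Its maximal ideal $\fm_Q$ has dimension $m$. Let $\delta_i(Q)$ be the codimension in $\fm_Q$ of the span of the $i$-monomials. The games vanishing on $Q$ form a subspace $H_Q\subseteq H_p$ with
\begin{equation}\label{eq:conditions}
\codim_{H_p}H_Q=mC-\sum_ir_i\,\delta_i(Q).
\end{equation}

\begin{definition}
The scheme $Q$ is \emph{independent} if all $\delta_i(Q)$ vanish, and \emph{critical} if $\max_i\delta_i(Q)=1$. It is \emph{vertical} if it has a nonzero tangent vector that is tangent to one factor of $\Pd$.
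\end{definition}

If $Q$ is not vertical, then for every $i$ the coordinates outside block $i$ generate $\fm_Q$, by Nakayama's lemma. We first count critical non-vertical embeddings of a fixed algebra.

\begin{lemma}\label{lem:count}
Let $\fm$ be a commutative nilpotent $\bC$-algebra of dimension $m\le b+1$, and let $\emptyset\ne I\subseteq[n]$. Let $X_I\subseteq\fm^C$ be the set of tuples $x=(x_{l,a})$ such that
\begin{enumerate}
\item for every $i$, the entries outside block $i$ generate $\fm$;
\item the $i$-monomials in $x$ span a hyperplane of $\fm$ if $i\in I$, and span $\fm$ if $i\notin I$.
\end{enumerate}
Call $x$ \emph{exceptional} if $m=2$, $\bd=(2,d,d)$, a block of size one is zero, and each of the other two blocks spans a line in $\fm$. Then the non-exceptional elements of $X_I$ form a set of codimension at least $r(I)+b+2-m$ in $\fm^C$.
\end{lemma}
\begin{proof}
For $t\in\fm$ and $\lambda\in\fm^*$, define $t\lambda\in\fm^*$ by $(t\lambda)(y)=\lambda(ty)$. Since $t$ is nilpotent, $t\lambda$ is either zero or linearly independent of $\lambda$.

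Let $x\in X_I$ and $i\in I$, and let $\lambda_i\in\fm^*$ define the hyperplane in (2). It kills every entry outside block $i$. These entries span $\fm$ modulo $\fm^2$, so $\lambda_i(\fm^2)\ne0$. By (1), there is then an entry $t$, in some block $j\ne i$, with $t\lambda_i\ne0$. The functional $t\lambda_i$ kills all blocks $l\notin\{i,j\}$, because $tx_{l,a}$ is an $i$-monomial. In particular $\fm^2\ne0$ and $m\ge2$.

\smallskip
\emph{Case 1: some $\lambda_i$ also kills block $i$.} There are finitely many choices for $i$, $j$ and the position of $t$; fix one. Let $X'$ be the variety of pairs $([\lambda],x)\in\bP(\fm^*)\times\fm^C$ such that $\lambda$ kills all entries, $t\lambda\ne0$, and $t\lambda$ kills all blocks other than $i$ and $j$.

The pairs $([\lambda],t)$ with $\lambda(t)=0$ and $t\lambda\ne0$ form an irreducible variety of dimension $2(m-1)$. Over it, $X'$ is a vector bundle of rank $(C-1)(m-1)-e_{ij}$. So $X'$ is irreducible, and
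\[
mC-\dim X'=C+e_{ij}+1-m\ \ge\ C+b+1-m .
\]
This proves the claim if $I\ne[n]$, since then $C\ge r(I)+1$.

If $I=[n]$, fix $l\notin\{i,j\}$. It suffices to find a point of $X'$ at which the $l$-monomials span $\fm$, since our tuples then come from a proper closed subset of $X'$. Given $([\lambda],t)$, choose $y\in\ker\lambda$ with $\lambda(ty)\ne0$, and use it as an entry of block $i$. Outside block $l$ there remain
\[
C-r_l-2=b_l+r_l-2\ge m-2
\]
entries. Choose them to span the $(m-2)$-dimensional space $\ker\lambda\cap\ker t\lambda$, and let block $l$ be zero. The entries outside block $l$ then span $\ker\lambda$, and the $l$-monomial $ty$ lies outside $\ker\lambda$, as required.

\smallskip
\emph{Case 2: no $\lambda_i$ kills block $i$.} Then the $\lambda_i$ are linearly independent, because $\lambda_i$ is the only one of them that is nonzero on block $i$. So $u\coloneqq|I|\le m$. Let $X''$ be the variety of pairs $(([\lambda_i])_{i\in I},x)$ in which the $\lambda_i$ are linearly independent and $\lambda_i$ kills all blocks other than $i$. It is a vector bundle over an open subset of $\bP(\fm^*)^u$. So it is irreducible, and
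\begin{equation}\label{eq:case2}
mC-\dim X''=\sum_{i\in I}(C-r_i-m+1)=r(I)+\sum_{i\in I}(b_i+1-m)\ \ge\ r(I)+b+1-m .
\end{equation}
The last step uses $m\le b+1$.

We need to gain one more. Relabel the players so that $I=\{1,\dots,u\}$. Our tuples satisfy $\lambda_1(x_{2,1}x_{3,1})=0$, so it is enough to show that this equation fails somewhere on $X''$. Choose $y\in\fm$ with $y^2\ne0$; then $y$ and $y^2$ are linearly independent.

Suppose $m\ge3$. Take $z\notin\langle y,y^2\rangle$ and put $y'=y+\varepsilon z$. For small $\varepsilon\neq0$, the elements $y_1=yy'$, $y_2=y$, $y_3=y'$ are linearly independent. Extend them to a basis, and let $\lambda_1,\dots,\lambda_u$ be the first $u$ dual basis vectors. Set $x_{2,1}=y_2$ and $x_{3,1}=y_3$, with all other entries zero. This point lies in $X''$ and has $\lambda_1(x_{2,1}x_{3,1})=1$.

If $m=2$ and $u=1$, take $x_{2,1}=x_{3,1}=y$, with $\lambda_1(y)=0$ and $\lambda_1(y^2)=1$.

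Finally, let $m=u=2$, so that $b\ge1$. Then \eqref{eq:case2} equals $r(I)+2e_{12}-2$. By \eqref{eq:eij}, this is at least $r(I)+b$ unless $e_{12}=b=1$. In that event $n=3$, $r_3=1$ and $b_1=b_2$, so the format is $(2,d,d)$ up to our relabeling. Block $3$ is killed by $\lambda_1$ and $\lambda_2$, so it is zero. Blocks $1$ and $2$ span the lines $\ker\lambda_2$ and $\ker\lambda_1$. Thus $x$ is exceptional.
\end{proof}

\begin{proposition}\label{prop:dependent}
Let $1\le k\le b+1$. The games $f\in H_p$ that vanish on a non-independent $Q\in\kc_k(p)$ lie in the union of the sets $L_j$, the set $K$, and a set of codimension at least $b+2$. For $\bd=(2,2,2)$, one must also include the images of $K$ under permutations of the players.
\end{proposition}
\begin{proof}
Every $Q\in\kc_k(p)$ has a flag $\{p\}=Q_0\subset Q_1\subset\dots\subset Q_k=Q$ with $Q_m\in\kc_m(p)$. Indeed, curvilinear schemes have such flags, and the varieties $\kc_m(p)$ are projective. We have $\delta_i(Q_m)\le\delta_i(Q_{m-1})+1$, so the first non-independent member of the flag is critical. We may therefore assume that $Q\in\kc_m(p)$ is critical, with $m\le b+1$. Let $I=\{i\mid\delta_i(Q)=1\}$.

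Suppose $Q$ is vertical. Then $f$ vanishes on a tangent vector to some $j$-line at $p$. All equations have degree at most one on that line, so $f\in L_j$.

Suppose the coordinates on $Q$ form an exceptional tuple. Then $Q\subseteq\{p_1\}\times\ell_2\times\ell_3$ (up to a permutation if $d=2$), and the affine parameters of both lines are nonzero on $Q$. On this surface, each equation of player $2$ or $3$ is a constant multiple of one of the two parameters. It vanishes on $Q$, so it vanishes identically, and $f\in K$.

Let $S\subseteq\kc_m(p)$ be the set of the remaining critical schemes with the given $I$. Let $\ka_m$ be the closure of the $\GL_m$-orbit of the multiplication table of $t\bC[t]/(t^{m+1})$. This algebra has an $m$-dimensional automorphism group, so $\dim\ka_m=m^2-m$. A scheme $Q\in\kc_m(p)$ together with a basis of $\fm_Q$ gives a multiplication table and a tuple of coordinates in $(\bC^m)^C$. The table lies in $\ka_m$, because curvilinear schemes are dense in $\kc_m(p)$. These data determine both $Q$ and the basis. Applying Lemma~\ref{lem:count} to each point of $\ka_m$ gives
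\[
\dim S+m^2\ \le\ (m^2-m)+mC-(r(I)+b+2-m).
\]
Thus $\dim S\le mC-r(I)-b-2$. By \eqref{eq:conditions}, each $Q\in S$ imposes $mC-r(I)$ conditions. So $\bigcup_{Q\in S}H_Q$ has codimension at least $b+2$.
\end{proof}

\subsection{The components of the incidence variety}\label{subsec:sigma}

Let $M_k\subseteq H_p$ be the closure of the union of the spaces $H_Q$ over all independent $Q\in\kc_k(p)$. These schemes form an open subset of $\kc_k(p)$, which is nonempty in the cases we need by Lemma~\ref{lem:arcs} below. Over this subset, the spaces $H_Q$ form a vector bundle. So $M_k$ is irreducible of codimension at least $kC-k(C-1)=k$.

\begin{proposition}\label{prop:sigma}
For $1\le k\le b+1$, the set $\Sigma_k$ has pure codimension $k$ in $\kz$. If $k\le b$, then $\Sigma_k=M_k$. If $\bd\ne(2,2,2)$, then
\[
\Sigma_{b+1}=M_{b+1}\cup K\cup\bigcup_{j\in I_{\max}}L_j .
\]
\end{proposition}
\begin{proof}
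The sets $M_k$, $K$ and $L_j$ lie in $\Sigma_k$. By Lemma~\ref{lem:theta}, every component of $\Sigma_k$ has codimension at most $k\le b+1$. By Proposition~\ref{prop:dependent}, it must then be $M_k$, some $L_j$, or $K$ (up to a permutation if $\bd=(2,2,2)$). All of these have codimension at least $k$. By \eqref{eq:LK}, the set $K$ can be a component only if $k=b+1$, and $L_j$ only if $k=b+1$ and $b_j=b$.
\end{proof}

\subsection{The general game on the main component}\label{subsec:general}

For the rest of this section we assume
\begin{equation}\label{eq:range}
1\le k\le b+1,\qquad(\bd,k)\ne((2,2,2),2).
\end{equation}
We call $\Delta_k^\circ\coloneqq\pi(M_k)$ the \emph{main component}. An \emph{arc} is a tuple $\gamma\in(t\bC[t])^C$ of degree at most $k+1$, which we substitute for the coordinates. If $\gamma'(0)\ne0$, then $\gamma$ modulo $t^{k+1}$ defines a curvilinear scheme $Q_\gamma\in\kc_k(p)$.

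\begin{lemma}\label{lem:arcs}
A general arc $\gamma$ has the following properties.
\begin{enumerate}
\item For each $l$, the span of $1$ and block $l$ has elements of every order $0,1,\dots,\min(r_l,k+1)$.
\item For each $i$, the $i$-monomials of degree at least two span $t^2\bC[t]/(t^{k+2})$.
\end{enumerate}
In particular, $Q_\gamma$ is independent.
\end{lemma}
\begin{proof}
Each condition is open, so one example of each is enough. Take $x_{l,a}=t^a$ modulo $t^{k+2}$. Then (1) holds, and the $i$-monomials of degree at least two give $t^s$ for all $2\le s\le C-r_i$.

Since $C-r_i\ge b+r_n$, this proves (2) unless $r_n=1$ and $k=b+1$. In that case the game is binary, $k+1=n$, and $n\ge4$ by \eqref{eq:range}. Call the coordinates outside block $i$ $y_1,\dots,y_{n-1}$, and take $y_1=t+t^3$ and $y_2=\dots=y_{n-1}=t$. Their products have orders $2,\dots,n-1$, and $(y_1-y_2)y_3\cdots y_{n-1}$ has order $n$.
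\end{proof}

A general point of $M_k$ is thus a general $f\in H_{Q_\gamma}$ for a general arc $\gamma$. For such $f$ we write
\[
v=\gamma'(0),\qquad J=df_p,\qquad f(\gamma)\equiv wt^{k+1}\pmod{t^{k+2}}.
\]

\begin{lemma}\label{lem:local}
For general $f\in M_k$, we have $\ker J=\bC v$ and $w\notin\im J$. The local ring of $Z_f$ at $p$ is $\bC[t]/(t^{k+1})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arcs}(2), as $f$ ranges over $H_{Q_\gamma}$, the pair $(J,w)$ ranges over all pairs in which $J$ has zero diagonal blocks, $Jv=0$, and $w\in\bC^C$ is arbitrary.

Let $T_i\subseteq\bC^C$ be the coordinate subspace of block $i$, and let $[y]\in\bP(\bC^C/\bC v)$. The equation $Jy=0$ imposes $r_i$ conditions on the rows of player $i$, unless $y\in\bC v+T_i$. This exception occurs for at most one $i$, since $n\ge3$ and every block of $v$ is nonzero. So there is a $(C-2)$-dimensional family of $[y]$ imposing $C$ conditions each. For each $i$ there is also an $(r_i-1)$-dimensional family imposing $C-r_i\ge r_i$ conditions each. Hence a general $J$ has kernel $\bC v$, and a general $w$ lies outside its image.

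The local ring of $Z_f$ at $p$ is therefore a quotient of $\bC[[t]]$ of length at least $k+1$. If the length were greater, $f$ would vanish modulo $t^{k+2}$ on some arc $\gamma+yt^{k+1}$. This would give $w+Jy=0$, which is impossible.
\end{proof}

For $k=1$, the next argument is close to the classical proof of biduality \cite[Chapter~1]{GKZ}.

\begin{proposition}\label{prop:unique}
For general $(f,p)\in M_k$, all points of $Z_f$ other than $p$ are isolated and reduced. Hence $\pi\colon M_k\to\Delta_k^\circ$ is birational, and $\Delta_k^\circ$ has codimension $k$.
\end{proposition}
\begin{proof}
Let $Q'\subset Q_\gamma$ be the subscheme of length $k$, and let $H_{Q'}$ be the space of games vanishing on it. We first show that
\begin{equation}\label{eq:tangent}
H_{Q'}\subseteq T_f\Delta_k^\circ .
\end{equation}
Consider the pairs $(\eta,g)\in(\bC[t]/(t^{k+1}))^C\times H$ with $g(\eta)=0$, where the base point of $\eta$ may move. Since $Q_\gamma$ is independent, near $(\gamma,f)$ these pairs form a vector bundle over the space of all $\eta$. This bundle maps into $\Delta_k^\circ$. Its tangent space at $(\gamma,f)$ consists of the pairs $(\xi,g)$ with
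\[
g(\gamma)+df(\gamma)\,\xi\equiv0\pmod{t^{k+1}}.
\]
If $g\in H_{Q'}$, then $g(\gamma)\equiv w't^k$ for some $w'\in\bC^C$. By Lemma~\ref{lem:local} we can write $-w'=(k+1)\alpha w+Jy$ with $\alpha\in\bC$ and $y\in\bC^C$. Then $\xi=\alpha\gamma'+yt^k$ solves the congruence. This proves \eqref{eq:tangent}.

Now suppose that, for general $(f,p)\in M_k$, there is a point $q\ne p$ of $Z_f$ at which $df_q$ is singular. Choose an irreducible family of such triples $(f,p,q)$ that dominates $M_k$. By generic smoothness, its tangent space at a general point surjects onto $T_f\Delta_k^\circ$. Differentiating $f(q)=0$ gives $g(q)\in\im df_q$ for all $g\in T_f\Delta_k^\circ$, and hence for all $g\in H_{Q'}$.

Choose a nonzero covector that kills $\im df_q$. It has a nonzero entry, which belongs to an equation of some player $i$. The space $H_{Q'}$ is a direct sum over the $C$ equations. So every section of $\ko(\boldsymbol 1_i)$ that vanishes on $Q'$ vanishes at $q$. In other words, evaluation at $q$ on these sections is substitution of $\gamma$ followed by a nonzero functional $\mu$ on $\bC[t]/(t^k)$. Let $s\le k-1\le b$ be the largest integer with $\mu(t^s)\ne0$.

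Suppose $s\ge1$, and fix $j\ne i$. We have $s-1\le C-r_i-2=(r_j-1)+(e_{ij}-1)$. So $s-1=a+a'$ with $0\le a<r_j$ and $0\le a'<e_{ij}$. By Lemma~\ref{lem:arcs}(1), there are linear forms $A_0,A_1$ on the $j$-th factor of orders $a,a+1$ along $\gamma$. There are also multilinear forms $B_0,B_1$ on the factors other than $i,j$ of orders $a',a'+1$. The products $A_0B_1$ and $A_1B_0$ have order $s$, so they are nonzero at $q$. The product $A_1B_1$ has order $s+1$, so it vanishes at $q$. This contradicts $(A_0B_1)(A_1B_0)=(A_0B_0)(A_1B_1)$.

Hence $s=0$, and $q$ differs from $p$ only in the $i$-th factor. All equations have degree at most one on the $i$-line through $p$ and $q$, so this line lies in $Z_f$. This contradicts Lemma~\ref{lem:local}, and the first assertion follows.

So $\pi$ is generically injective on $M_k$. By Lemma~\ref{lem:local}, $M_k$ is not contained in $K$ or in any $L_j$. It is therefore a component of $\Sigma_k$, and it has codimension $k$ by Proposition~\ref{prop:sigma}.
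\end{proof}

\subsection{The degree of the main component}\label{subsec:degree}

\begin{theorem}\label{thm:degree}
Under \eqref{eq:range}, the degree of $\Delta_k^\circ$ is the number $D_k(\bd)$ defined in \eqref{eq:Dk}.
\end{theorem}
\begin{proof}
Let $z_i$ and $\zeta$ be the hyperplane classes on $\bP^{d_i-1}$ and $\bP(H)$. The projectivization $\bP\kz\subseteq\Pd\times\bP(H)$ is the smooth zero scheme of the tautological section of $E\boxtimes\ko(1)$. Its class is $\prod_i(\zeta+\hat z_i)^{r_i}$.

The $k$-jet of the tautological section along $\Pd$ is a section of a vector bundle on $\bP\kz$. This bundle has fiber $\mathcal J_k$, and its structure group is the contact group. By Theorem~\ref{thm:thom}, the class of $\Theta_k$ pulls back to $\Tp_k$ evaluated at
\[
\frac{c(E\boxtimes\ko(1))}{c(T\Pd)}=\prod_{i=1}^n\frac{(1+\zeta+\hat z_i)^{r_i}}{(1+z_i)^{d_i}} .
\]
The preimage of $\Theta_k$ is $\bP\Sigma_k$, which has pure codimension $k$ by Proposition~\ref{prop:sigma}. So this class is a sum of the components of $\bP\Sigma_k$ with multiplicities.

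The multiplicity of $\bP M_k$ is one. Indeed, by Lemma~\ref{lem:local}, the jet of a general $f\in M_k$ lies in the open orbit of $\Theta_k$, where $\Theta_k$ is smooth. The tangent space of $\Theta_k$ there contains all jets vanishing on $Q=Q_\gamma$, since these form a linear subspace of $\Theta_k$ through that point. The quotient of $\mathcal J_k$ by this subspace is $\fm_Q^C$, and $H_p$ surjects onto it because $Q$ is independent. So the jet map is transverse to $\Theta_k$ at $f$.

Now push forward to $\bP(H)$. The components $L_j$ and $K$ have positive-dimensional fibers and contribute zero. By Proposition~\ref{prop:unique}, $M_k$ contributes $\deg(\Delta_k^\circ)\,\zeta^k$. So the degree is the coefficient of $\zeta^k\prod_iz_i^{r_i}$ in $\Tp_k\cdot\prod_i(\zeta+\hat z_i)^{r_i}$. This polynomial is homogeneous, and setting $\zeta=1$ gives \eqref{eq:Dk}.
\end{proof}

\section{Games with a line or a conic of equilibria}\label{sec:lines}

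\begin{lemma}\label{lem:bertini}
Let $j\in I_{\max}$ and let $L$ be a $j$-line. If $f$ is general among the games vanishing on $L$, then $Z_f$ is the disjoint union of the reduced line $L$ and finitely many reduced points.
\end{lemma}
\begin{proof}
Let $S_i\subseteq\Pd$ be obtained from $L$ by letting the $i$-th coordinate vary freely. Using products of linear forms, one sees that the sections of $\ko(\boldsymbol 1_i)$ vanishing on $L$ cut out $S_i$ as a scheme. So the games vanishing on $L$ generate $E$ away from $\bigcup_iS_i$. By Bertini's theorem, $Z_f$ is finite and reduced there.

On $S_j\cong\bP^{r_j}$, the $C-r_j\ge r_j$ equations of the other players restrict to general linear forms vanishing on $L$. On $S_i\cong L\times\bP^{r_i}$ with $i\ne j$, the $r_j\ge r_i$ equations of player $j$ restrict to general linear forms on $\bP^{r_i}$ vanishing at one point. Hence $Z_f\cap S_i=L$ as a set, for every $i$.

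It remains to show that $\ker df_q=T_qL$ for all $q\in L$. Consider the pairs $(q,[y])$ with $0\ne y\in T_q\Pd/T_qL$. The equation $df_q(y)=0$ imposes $r_i$ conditions on player $i$, unless $y$ is tangent to $S_i$. This exception occurs for at most one $i$. The pairs therefore fall into three kinds.
\begin{itemize}
\item Those tangent to no $S_i$ form a family of dimension $C-1$ and impose $C$ conditions.
\item Those tangent to $S_j$ form a family of dimension at most $r_j-1$ and impose $C-r_j\ge r_j$ conditions.
\item Those tangent to $S_i$ with $i\ne j$ form a family of dimension $r_i$ and impose $r_i+b_i$ conditions. Here $b_i\ge e_{ij}\ge1$.
\end{itemize}
In each case the number of conditions exceeds the dimension. So a general $f$ admits no such pair.
\end{proof}

\begin{proposition}\label{prop:lambda}
For $j\in I_{\max}$, the variety $\Lambda_j$ is irreducible of codimension $b+2$, and its degree is given by \eqref{eq:Lambda}. If $\bd\ne(2,2,2)$, then $\Lambda_j\not\subseteq\Delta_{b+1}^\circ$.
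\end{proposition}
\begin{proof}
Irreducibility follows from that of $L_j$. The $j$-lines form a family of dimension $(C-r_j)+2(r_j-1)$, and each imposes $r_j+2(C-r_j)$ conditions. By Lemma~\ref{lem:bertini}, a general member of $\Lambda_j$ contains only one of them. So the codimension is $C-2r_j+2=b+2$.

For the degree, we work on $\prod_{l\ne j}\bP^{d_l-1}\times\bP(H)$. The equations of the players $i\ne j$ define a morphism
\[
\varphi\colon\ko^{\oplus d_j}\longrightarrow F=\bigoplus_{i\ne j}\ko(\zeta+\hat z_{ij})^{\oplus r_i}.
\]
The equations of player $j$ define a section of $\ko(\zeta+\hat z_j)^{\oplus r_j}$. Consider the locus where this section vanishes and $\dim\ker\varphi\ge2$. By Lemma~\ref{lem:bertini}, it maps birationally onto $\bP\Lambda_j$.

Over each point of $\prod_{l\ne j}\bP^{d_l-1}$, the matrix $\varphi$ and the value of the section are jointly a surjective linear function of $f$. So the locus is reduced and has the expected codimension. We have $\operatorname{rank}F-(d_j-2)=b+1$. By the Thom--Porteous formula \cite[Theorem~14.4]{Ful}, the class of the locus is
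\[
\bigl(c_{b+1}(F)^2-c_b(F)c_{b+2}(F)\bigr)(\zeta+\hat z_j)^{r_j}.
\]
Pushing forward and setting $\zeta=1$ gives \eqref{eq:Lambda}.

For the last claim, let $f$ be as in Lemma~\ref{lem:bertini}, and put $c(\bd)=\int c_C(E)$. By the excess intersection formula \cite[Proposition~9.1.1]{Ful}, the line $L$ contributes
\[
\deg E|_L-\deg N_{L/\Pd}=(C-r_j)-(r_j-1)=b+1
\]
to $c(\bd)$. So $Z_f$ has $c(\bd)-b-1$ reduced isolated points. These persist under small perturbations of $f$. A finite equilibrium scheme has length $c(\bd)$, so no game near $f$ has a finite scheme with a point of length $b+2$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:unique}, games with such a scheme are dense in $\Delta_{b+1}^\circ$. Hence $f\notin\Delta_{b+1}^\circ$.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $\bd=(2,d,d)$ with $d\ge3$. Then $\Gamma$ is irreducible of codimension $3$ and degree $4\binom d2^2$, and $\Gamma\not\subseteq\Delta_2^\circ$.
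\end{proposition}
\begin{proof}
Write the points of $\Pd$ as $(s,x,y)$. The equations are
\[
x^{\mathsf T}Ry=0,\qquad A(s)y=0,\qquad B(s)x=0,
\]
where $A$ and $B$ are pencils of $(d-1)\times d$ matrices. A game lies in $\Gamma$ exactly when $A(s)$ and $B(s)$ both have rank at most $d-2$ for some $s\in\bP^1$.

The matrices of rank at most $d-2$ form a variety of codimension $2$ and degree $\binom d2$. A general pencil through one of its points meets it nowhere else. So the pairs $(s,f)$ as above form a variety of class $\binom d2^2(\zeta+z_1)^4$ that maps birationally onto $\bP\Gamma$. This gives the codimension and the degree. Irreducibility follows from that of $K$.

Let $\hat x(s)$ and $\hat y(s)$ be the vectors of signed maximal minors of $B(s)$ and $A(s)$. Consider the binary form $G_f=\hat x^{\mathsf T}R\hat y$ of degree $2d-2$. By Cramer's rule, $\hat x$ and $\hat y$ are multiples of $x$ and $y$ in every local ring of $Z_f$. So $G_f$ vanishes on the scheme $Z_f$.

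A general $f\in\Delta_2^\circ$ has a point with local ring $\bC[t]/(t^3)$, and $s$ is a local coordinate there by Lemma~\ref{lem:arcs}(1). So $G_f$ is divisible by the cube of a linear form. This is a closed condition, so it holds on all of $\Delta_2^\circ$.

Now let $A(s)=B(s)$ be block diagonal, with one block $(s)$ and one $(d-2)\times(d-1)$ block whose rows are $se_a-e_{a+1}$. The resulting games lie in $\Gamma$, and
\[
\hat x=\hat y=\pm s\,(0,1,s,\dots,s^{d-2}).
\]
By choosing $R$, we can make $G_f$ equal to $s^2$ times any polynomial of degree $2d-4$. If that polynomial has distinct nonzero roots, then $f\notin\Delta_2^\circ$.
\end{proof}

\section{The irreducible components of the higher Nash discriminant varieties}\label{sec:components}

\subsection{Orders up to the slack}

\begin{corollary}\label{cor:below}
For $1\le k\le b$, the variety $\Delta_k(\bd)$ is irreducible of codimension $k$ and degree $D_k(\bd)$. The equilibrium scheme of its general member is the disjoint union of $\operatorname{Spec}\bC[t]/(t^{k+1})$ and reduced points.
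\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sigma}, $\Delta_k(\bd)=\Delta_k^\circ$. Now apply Lemma~\ref{lem:local}, Proposition~\ref{prop:unique} and Theorem~\ref{thm:degree}.
\end{proof}

\subsection{The threshold order}

\begin{corollary}\label{cor:threshold}
Let $\bd\ne(2,2,2)$ be balanced. The distinct irreducible components of $\Delta_{b+1}(\bd)$ are:
\begin{enumerate}
\item $\Delta_{b+1}^\circ$, of codimension $b+1$ and degree $D_{b+1}(\bd)$;
\item the varieties $\Lambda_j$ for $j\in I_{\max}$, of codimension $b+2$ and degree given by \eqref{eq:Lambda};
\item if $\bd=(2,d,d)$, the variety $\Gamma$, of codimension $3$ and degree $4\binom d2^2$.
\end{enumerate}
Moreover, $\codim\Delta_k(\bd)=\min(k,b+2)$ for all $k\ge1$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sigma}, $\Delta_{b+1}(\bd)$ is the union of the listed varieties. Their codimensions and degrees are given by Propositions~\ref{prop:unique}, \ref{prop:lambda} and~\ref{prop:gamma} and Theorem~\ref{thm:degree}. Those in (2) and (3) are not contained in $\Delta_{b+1}^\circ$, by Propositions~\ref{prop:lambda} and~\ref{prop:gamma}. They have equal dimension, and they are distinct because the only curve in a general member of $\Lambda_j$ is a $j$-line.

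For $k\ge b+2$ we have $\Lambda_n\subseteq\Delta_k(\bd)\subseteq\Delta_{b+1}(\bd)$. A general member of $\Delta^\circ_{b+1}$ has a finite scheme with no point of length greater than $b+2$, so it does not lie in $\Delta_k(\bd)$. Hence $\Delta_k(\bd)$ has codimension $b+2$.
\end{proof}

\begin{example}
Table~\ref{tab} lists some degrees. The values $80$ for $\Delta_1(2,2,2,2)$ and $19$ for $(2,2,3)$ are those of \cite{NPST}.

For $\bd=(2,2,2,2)$, put $h=z_1+\dots+z_4$ and work modulo the squares $z_i^2$. The coefficient of $z_1z_2z_3z_4$ in $h^s\prod_i(1+\hat z_i)$ is $9,44,84,72$ for $s=0,1,2,3$. The Thom polynomials evaluate to
\[
\Tp_1=4+h,\qquad\Tp_2=22+9h+\tfrac12h^2,\qquad\Tp_3=144+72h+3h^2-\tfrac32h^3 .
\]
So the four-player binary games with a triple equilibrium form an irreducible variety of codimension $2$ and degree $636$. Those with a curve of equilibria have codimension $4$, and there are four components of that codimension, each of degree $82$.
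\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{lccccc}
\toprule
$\bd$ & $b$ & $D_1,\dots,D_{b+1}$ & $|I_{\max}|$ & $\deg\Lambda_j$ & $\deg\Gamma$\\
\midrule
$(2,2,3)$ & $0$ & $4$ & $1$ & $19$ & --\\
$(2,3,3)$ & $1$ & $30,\ 150$ & $2$ & $80$ & $36$\\
$(2,2,2,2)$ & $2$ & $80,\ 636,\ 4608$ & $4$ & $82$ & --\\
\bottomrule
\end{tabular}
\medskip
\caption{Degrees of the components of $\Delta_k(\bd)$ for $k\le b+1$.}\label{tab}
\end{table}

\subsection{Infinitely many equilibria}

\begin{corollary}\label{cor:infinite}
For every balanced format, $\codim\Delta_\infty(\bd)=b+2$. If $\bd\ne(2,2,2)$, the components of this codimension are the $\Lambda_j$ with $j\in I_{\max}$ and, when $\bd=(2,d,d)$, the variety $\Gamma$.
\end{corollary}
\begin{proof}
Let $Y\subseteq\kz$ be the closed set of pairs $(f,p)$ such that $p$ is not isolated in $Z_f$. Then $\pi(Y)=\Delta_\infty(\bd)$ and $Y\subseteq\Sigma_{b+1}$.

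Let $Y'$ be a component of $Y$. A general point of $Y'$ lies on no other component of $Y$, and it lies on an irreducible curve contracted by $\pi$. This curve lies in $Y$, and hence in $Y'$. By Proposition~\ref{prop:sigma},
\[
\codim\pi(Y')\ \ge\ \codim Y'+1\ \ge\ b+2 .
\]
Equality forces $Y'$ to be a component of $\Sigma_{b+1}$. If $\bd\ne(2,2,2)$, then $Y'\ne M_{b+1}$ by Lemma~\ref{lem:local}, so $Y'$ is $K$ or some $L_j$ with $j\in I_{\max}$. Conversely, the images of these sets lie in $\Delta_\infty(\bd)$, and they have codimension $b+2$ by Propositions~\ref{prop:lambda} and~\ref{prop:gamma}. The codimension of $\Lambda_j$ is $b+2$ for $\bd=(2,2,2)$ as well.
\end{proof}

\begin{corollary}\label{cor:real}
Let $\bd$ be balanced. In the space of real games of format $\bd$:
\begin{enumerate}
\item the games with infinitely many totally mixed Nash equilibria form a semialgebraic set of codimension $b+2$;
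\item for $k$ as in \eqref{eq:range}, the games having a totally mixed Nash equilibrium with local ring $\mathbb R[t]/(t^{k+1})$ form a semialgebraic set of codimension $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two sets lie in the real loci of $\Delta_\infty(\bd)$ and $\Delta_k(\bd)$. This bounds their codimensions from below.

For (1), the real $n$-lines that meet the product of the open simplices form a nonempty open subset of the manifold of all real $n$-lines. Consider the pairs $(L,f)$ in which $L$ is such a line and $f$ is a real game vanishing on it. Each such $f$ has a segment of totally mixed equilibria. These pairs form a nonempty open subset of the real locus of the smooth irreducible variety of all pairs $(L,f)$ with $L\subseteq Z_f$. They are therefore Zariski dense in it. That variety maps birationally onto $\Lambda_n$, so these games form a set of real dimension $\dim\Lambda_n$.

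For (2), argue in the same way with the pairs $(Q,f)$, where $Q$ is a real independent curvilinear scheme supported in the product of the open simplices. Lemma~\ref{lem:local} and Proposition~\ref{prop:unique} take the place of Lemma~\ref{lem:bertini}.
\end{proof}

\end{document}
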